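\documentclass[10pt,a4paper]{article}
\usepackage{times,mathrsfs,amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\ra}{\mathscr{A}}
\newcommand{\rc}{\mathscr{C}}
\newcommand{\rd}{\mathscr{D}}
\newcommand{\re}{\mathscr{E}}
\newcommand{\rp}{\mathscr{P}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cu}{C^1_{\mathrm u}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\pf}[1][]{\noindent{\bf Proof#1: }}
\numberwithin{equation}{section}
\newcounter{PAR}[section]
\renewcommand{\thePAR}{\thesection.\arabic{PAR}}
\newcommand{\PAR}{\par\addvspace{2ex}\noindent\refstepcounter{PAR}{\bf\thePAR}\hspace{2mm}}
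\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Mourre estimate and singular continuous spectrum\\ of dispersive many-body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We compute the best constant in the Mourre estimate for every Hamiltonian of class $\Cu$ affiliated to the Euclidean many-body algebra of Damak and Georgescu, without their assumptions that the semilattice is finite and the kinetic energy non-relativistic. Among analytic, radially increasing kinetic energies we characterize those whose thresholds are countable for all interactions. We also show that absence of singular continuous spectrum does not extend to all dispersive systems. For $N$ particles in $\R^d$ with a common convex radial dispersion, Schwartz class field couplings can create singular continuous spectrum exactly when $N\ge4$ and the dispersion is not quadratic. Four relativistic particles in $\R^3$ are an example.
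\end{abstract}
\tableofcontents

\section{Introduction and main results}

This section explains the problem, states the results and compares them with earlier work. The proofs occupy Sections \ref{s:pre}--\ref{s:sc}.

\PAR{\bf The dispersive problem}

A many-body system in the sense of Damak and Georgescu \cite{DG,DG2} is a family of $N$-body systems coupled by forces which create and annihilate particles. The main spectral result of \cite{DG} (Theorems 1.14 and 1.18 there, which contain the results of \cite{SSZ}) has three conclusions: a formula for the best constant in the Mourre estimate, countability of the thresholds, and absence of singular continuous spectrum. It is proved for finitely many configuration spaces, each carrying its Laplacian.

In \cite[\S1.6, \S9.1]{DG} the authors indicate that infinite families can be treated under a mass gap condition, which they consider artificial, and they leave general kinetic energies open. At fixed particle number, special classes of such \emph{dispersive} Hamiltonians are treated in \cite{De,Ge,Da,DG1}. We remove these restrictions from the first conclusion, and we determine how far the other two extend.

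\PAR\label{ss:alg}{\bf The Hamiltonian algebra and its channels}

Let $\cs$ be a finite or countable set of finite dimensional subspaces of a real prehilbert space. We assume that $\cs$ contains $O=\{0\}$, is stable under intersections, and that any two of its elements lie in a third. We always work in the momentum representation, so $h(P)$ is multiplication by $h$ in $\ch(X)=L^2(X)$, and $\ch(O)=\C$. Put
\[
\ch=\ch_\cs=\oplus_{X\in\cs}\ch(X),\qquad X/Z=X\ominus Z,\qquad \cs/Z=\{X/Z\mid Z\subset X\in\cs\}.
\]
For $Z\in\cs$ the algebra $\rc(Z)=C_0(Z;K(\ch_{\cs/Z}))$ acts on $\oplus_{X\supset Z}\ch(X)=L^2(Z;\ch_{\cs/Z})$, and by zero on the orthogonal complement. In particular $\rc(O)=K(\ch)$, the compact operators. The Hamiltonian algebra $\rc=\rc_\cs$ is the closure of $\sum_Z\rc(Z)$. We use two facts from \cite[Theorems 1.1 and 5.2, \S\S1.5--1.6]{DG}:
\begin{itemize}
\item $\rc(Y)\rc(Z)\subset\rc(Y\cap Z)$;
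\item there is a morphism $\rp_{\ge Z}:\rc\to C_0(Z;\rc_{\cs/Z})$ which is the identity on $\rc(Y)$ if $Y\supset Z$ and is zero on the other $\rc(Y)$.
\end{itemize}
For $k\in Z$ we get a representation $\pi_{Z,k}(T)=(\rp_{\ge Z}T)(k)$ of $\rc$ on $\ch_{\cs/Z}$.

A self-adjoint operator $H$ is affiliated to $\rc$ if $R=(H-z)^{-1}\in\rc$ for $z\notin\Sp(H)$. A \emph{channel of energy $\lambda$} is a triple $\gamma=(Z,k,\psi)$, where $O\ne Z\in\cs$, $k\in Z$, and $\psi\in\ch_{\cs/Z}$ is a unit vector with
\[
\pi_{Z,k}(\varphi(H))\psi=\varphi(\lambda)\psi\qquad\text{for all }\varphi\in C_0(\R).
\]
When $\pi_{Z,k}(R)$ is the resolvent of a self-adjoint operator $H_Z(k)$, this just means $H_Z(k)\psi=\lambda\psi$.

\PAR\label{ss:best}{\bf The best constant in the Mourre estimate}

Let $W_t=e^{itD}$ be the dilation group, $(W_tu)(p)=e^{-t\dim X/4}u(e^{-t/2}p)$ on $\ch(X)$. We write $R_t=W_t^*RW_t$ and $k_t=e^{t/2}k$. The operator $H$ is of class $\Cu(D)$ if $t\mapsto R_t$ is $C^1$ in norm. It is in the smaller class $C^{1,1}(D)$ if $\int_0^1\|R_{2t}-2R_t+R\|t^{-2}\dd t<\infty$.

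The best constant $\widehat\rho_H(\lambda)$ is the supremum of the numbers $a$ such that
\[
\varphi(H)[H,iD]\varphi(H)\ge a\varphi(H)^2+\text{a compact operator}
\]
for some real $\varphi\in C_c(\R)$ with $\varphi(\lambda)\ne0$. The threshold set is the closed set $\tau(H)=\{\widehat\rho_H\le0\}$. We write $\ev(H)$ for the set of eigenvalues.

We shall use the following results of Mourre theory \cite[\S7.2, \S7.4]{ABG}, which hold with any self-adjoint operator in place of $D$. Let $H$ be semibounded and of class $\Cu(D)$. Then outside $\tau(H)$ its eigenvalues have finite multiplicity and do not accumulate. If $H$ is of class $C^{1,1}(D)$, then for $s>1/2$ the limits $\jap D^{-s}(H-\lambda\mp i0)^{-1}\jap D^{-s}$ exist locally uniformly outside $\tau(H)\cup\ev(H)$, and
\begin{equation}\label{eq:abg}
\Sp_{\rm sc}(H)\subset\tau(H).
\end{equation}

For $H$ affiliated to $\rc$ and of class $\Cu(D)$ we have $R'=\partial_tR_t|_{t=0}\in\rc$. To a channel of energy $\lambda$ we attach the mean value of $[H,iD]$ in it:
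\begin{equation}\label{eq:v}
v(\gamma)=-(\lambda-z)^2\braket{\psi}{\pi_{Z,k}(R')\psi}.
\end{equation}

\begin{theorem}\label{th:A}
Let $H$ be any self-adjoint operator affiliated to $\rc$. Then $\Sp_{\rm ess}(H)$ is the set of energies of its channels. If $H$ is of class $\Cu(D)$, then for every real $\lambda$
\begin{equation}\label{eq:A}
\widehat\rho_H(\lambda)=\min\{v(\gamma)\mid\gamma\text{ is a channel of energy }\lambda\},\qquad\min\emptyset=+\infty.
\end{equation}
Whenever $t\mapsto\pi_{Z,k_t}(R)\psi$ is differentiable at $0$, we have
\begin{equation}\label{eq:FH}
v(\gamma)=-(\lambda-z)^2\,\partial_t\braket{\psi}{\pi_{Z,k_t}(R)\psi}\big|_{t=0}.
\end{equation}
\end{theorem}

Formula \eqref{eq:FH} is the resolvent form of $v(\gamma)=\frac12\braket{\psi}{k\cdot\nabla_kH_Z(k)\psi}$. The non-relativistic Hamiltonians of \cite{DG} satisfy $H_Z(k)=|k|^2+H_{\cs/Z}$ by definition. For them $v(\gamma)=|k|^2$, so
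\[
\widehat\rho_H(\lambda)=\min\{\lambda-\mu\mid\mu\le\lambda,\ \mu\in\textstyle\bigcup_{Z\ne O}\ev(H_{\cs/Z})\}.
\]
For finite $\cs$ this is \cite[Theorem 1.14]{DG}.

\PAR\label{ss:kin}{\bf Kinetic energies and thresholds}

Let $K=\oplus_Xh_X(P)$, where each $h_X:X\to[0,\infty)$ is continuous and tends to infinity at infinity. For $Z\subset X$ in $\cs$, $k\in Z$ and $q\in X/Z$, we assume that $t\mapsto h_X(k_t+q)$ is $C^2$, and we denote its $j$-th derivative at $0$ by $\delta_Z^jh_X(k+q)$. For smooth $h_X$,
\[
\delta_Zh_X(k+q)=\tfrac12\,k\cdot\nabla h_X(k+q).
\]
We call $K$ a \emph{kinetic energy} if in addition
\begin{equation}\label{eq:K}
|\delta_Z^jh_X(k+q)|\le C\,(1+h_X(k+q)),\qquad j=1,2,
\end{equation}
where $C$ depends only on $Z$ and on a bound for $|k|$, and where one constant serves for all cases with $Z=X$. There is no mass gap assumption, so for infinite $\cs$ the operator $K$ need not be affiliated to $\rc$.

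An \emph{elementary interaction} is a symmetric finite sum of operators
\begin{equation}\label{eq:el}
1_Z\otimes|f\rangle\langle g|:\ch(Y)\to\ch(X),\qquad Z\subset X\cap Y,\quad f\in\ch(X/Z),\quad g\in\ch(Y/Z).
\end{equation}
For $Y=Z$ and $g=1$ this is the creation operator $a^*(f)$ with form factor $f$. If only creation operators and their adjoints occur in $I$, then $K+I$ is a \emph{Pauli--Fierz Hamiltonian} in the terminology of \cite[\S1.3]{DG}.

An \emph{interaction} is a norm limit of elementary ones in $L(\cg,\cg^*)$, where $\cg=D(K^{1/2})$. We show in Section \ref{s:mou} that the form sum $H=K+I$ is self-adjoint and semibounded, with fibers
\begin{equation}\label{eq:fib}
H_Z(k)=K_Z(k)+I_Z,\qquad K_Z(k)=\oplus_{X\supset Z}h_X(k+P),
\end{equation}
where $I_Z$ does not depend on $k$. Channels are defined by the eigenvectors of these fibers. Finally, set
\[
\rho_\infty(\lambda)=\sup_{\eps>0,\ \mathcal T\subset\cs\text{ finite}}\ \inf\{\delta_Xh_X(p)\mid X\notin\mathcal T,\ |h_X(p)-\lambda|<\eps\},\qquad\tau_\infty=\{\rho_\infty\le0\}.
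\]
These objects depend only on $K$. If $\cs$ is finite, or under the mass gap condition $\lim_X\inf h_X=\infty$, we have $\rho_\infty=+\infty$ and $\tau_\infty=\emptyset$.

\begin{theorem}\label{th:B}
If $H=K+I$ is of class $\Cu(D)$, then $\widehat\rho_H(\lambda)$ is the least element of the set formed by $\rho_\infty(\lambda)$ and the numbers
\begin{equation}\label{eq:B}
v(\gamma)=\sum_{X\supset Z}\int_{X/Z}\delta_Zh_X(k+q)\,|\psi_X(q)|^2\dd q,
\end{equation}
where $\gamma=(Z,k,\psi)$ runs over the channels of energy $\lambda$.
\end{theorem}

We call $K$ \emph{monotone} if $\delta_Zh_X\ge0$ for all $Z\subset X$ in $\cs$. We call it \emph{strictly monotone} if for all such $Z,X$ and all $0\ne k\in Z$ we have $\delta_Zh_X(k+q)>0$ for almost every $q\in X/Z$.

\begin{theorem}\label{th:C}
Assume that $\tau_\infty$ is countable.
\begin{itemize}
\item[\rm(a)] If $K$ is strictly monotone and $H=K+I$ is of class $\Cu(D)$, then
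\begin{equation}\label{eq:tau}
\tau(H)=\tau_\infty\cup\textstyle\bigcup_{Z\ne O}\ev(H_Z(0)),
\end{equation}
and this set is closed and countable. If $H$ is of class $C^{1,1}(D)$, then $\Sp_{\rm sc}(H)=\emptyset$.
\item[\rm(b)] If $K$ is not monotone, there is an elementary interaction such that $H$ is of class $C^{1,1}(D)$ and $\widehat\rho_H<0$ on a nonempty open interval.
\item[\rm(c)] Let each $h_X$ be real analytic with $p\cdot\nabla h_X(p)>0$ on $X\setminus\{0\}$. Then $\tau(H)$ is countable for all $H=K+I$ of class $\Cu(D)$ if and only if $K$ is monotone.
\end{itemize}
\end{theorem}

\PAR{\bf Singular continuous spectrum}

Part (b) concerns only $D$. One could still hope that another conjugate operator excludes singular continuous spectrum for all convex analytic kinetic energies and all rapidly decaying interactions. This is false.

Let $O\ne Z\subset X$ be in $\cs$, let $k_0\in Z$ and $q_0\in X/Z$, and let $h_Z,h_X$ be smooth. We call $p_0=k_0+q_0$ a \emph{regular rest point} if
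\begin{equation}\label{eq:rest}
\begin{gathered}
\nabla_kh_X(p_0)=0,\qquad\nabla_k^2h_X(p_0)>0,\\
q\mapsto(h_X,\nabla_kh_X)(k_0+q)\in\R\times Z\ \text{ is a submersion at }q_0.
\end{gathered}
\end{equation}

\begin{theorem}\label{th:D}
If there is a regular rest point, then for some real $\theta\in C_c^\infty(X/Z)$ the Pauli--Fierz Hamiltonian $K+a^*(\theta)+a(\theta)$ has singular continuous spectrum. For another such $\theta$, so does the operator $h_X(P)-1_Z\otimes|\theta\rangle\langle\theta|$ on $\ch(X)$, which preserves the number of particles.
\end{theorem}

Theorems \ref{th:C} and \ref{th:D} give a complete answer for the physical model of \cite[\S1.7]{DG} with equal masses and a general dispersion. Let $d\ge1$, $N\ge2$ and $\cx=\{p\in(\R^d)^N\mid\sum p_i=0\}$. A partition of $\{1,\dots,N\}$ defines the subspace of those $p\in\cx$ for which $p_i$ is constant on each cluster. Let $\cs$ be the set of these subspaces, and let
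\[
h_X(p)=\textstyle\sum_{i=1}^N\omega(p_i),\qquad p\in X.
\]
Here $\omega\ge0$ is smooth and radial, $\nabla^2\omega>0$, and $\jap p|\nabla\omega|+\jap p^2|\nabla^2\omega|\le C(1+\omega)$. This implies \eqref{eq:K}. The main example is $\omega(p)=\sqrt{p^2+m^2}$ with $m>0$, for which a cluster of $n$ particles is a relativistic particle of mass $nm$.

\begin{theorem}\label{th:E}
In this model the following holds in every dimension $d$.
\begin{itemize}
\item[\rm(a)] If $N\le3$ or if $\omega$ is a quadratic polynomial, then every $H=K+I$ of class $C^{1,1}(D)$ has a countable threshold set and no singular continuous spectrum.
\item[\rm(b)] In all other cases some Pauli--Fierz Hamiltonian with a form factor in $C_c^\infty$ has singular continuous spectrum.
\item[\rm(c)] If $\omega$ is not quadratic and $2\le r<\infty$, then for some $N$ there is a Pauli--Fierz Hamiltonian with form factors in $C_c^r$ whose singular continuous spectrum contains a nonempty open interval.
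\end{itemize}
\end{theorem}

The Hamiltonians in (b) and (c) are of class $C^{1,1}(D)$. Let $A$ be \emph{any} self-adjoint operator for which they are of class $C^{1,1}(A)$. By \eqref{eq:abg}, the Mourre estimate for $A$ fails on an uncountable set in case (b), and on a whole interval in case (c).

\PAR{\bf Comments and examples}

If $\cs$ is infinite and $h_X(p)=|p|^2$, then $\rho_\infty(\lambda)=\lambda$ for $\lambda\ge0$ and $\rho_\infty(\lambda)=+\infty$ for $\lambda<0$. So for $K+I$ the theorem of \cite{DG} holds without a mass gap, the only change being the additional threshold $0$.

Kinetic energies $h_X(p)=f_X(|p|)$ with $f_X'>0$ on $(0,\infty)$ are strictly monotone for every $\cs$, and the $f_X$ may be unrelated. Another example is the massless energy $\sum_i|p_i|$, when $\cs$ consists of the finite sums of members of an orthogonal family of subspaces.

Positive definite quadratic forms $h_X(p)=p\cdot A_Xp$ are monotone exactly when $A_XZ\subset Z$ for all $Z\subset X$ in $\cs$. Now take $h_X(k+q)=|k|^2+|q|^2+k\cdot Bq$, with $B:X/Z\to Z$ small, surjective and not injective. Every nonzero $q_0\in\ker B$ is a regular rest point. Thus an arbitrarily small change in the coefficients of one Laplacian can invalidate \cite[Theorem 1.18]{DG}.

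Testing the commutator on bound states of subsystems is the idea behind the inductive proofs of the Mourre estimate \cite{FH,BG} and their dispersive versions \cite{De,Ge}. We replace the induction by an extreme point argument. Sufficient conditions on the kinetic energy go back to Derezi\'nski \cite{De}; see also \cite{Da,DG1}, the latter allowing infinite semilattices in a finite dimensional space. Theorem \ref{th:C}(a) is a many-body, gapless counterpart of those results. The use of irreducible representations to avoid closures in formulas for the essential spectrum is known, see \cite{NP}.

Isolated eigenvalues of analytic families are covered by the Mourre theory of \cite{GN}. Embedded eigenvalues are treated in \cite{EMR}, away from thresholds and under a dilation analyticity assumption. It is also observed there that they can fail to be analytic in general. Our examples come from embedded eigenvalues which are \emph{arbitrarily prescribed} smooth functions of $k$, although the fiber may be a quadratic polynomial in $k$. The representation formula behind this is related to pseudoanalytic extension \cite{Dy}. The additional difficulty is that the density has to be the square of a smooth function.

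The counterexamples use non-local interactions, which in Theorem \ref{th:E} involve three particles. As in \cite{DG}, the particles are distinguishable. We do not decide whether local pair potentials, or form factors decaying exponentially in position, can produce singular continuous spectrum in these models.

\section{Preliminaries on states and representations}\label{s:pre}

\PAR We use standard facts about $C^*$-algebras from \cite{Di}. An observable $H$ affiliated to a $C^*$-algebra $\ra$ is a morphism $C_0(\R)\ni\varphi\mapsto\varphi(H)\in\ra$, and $\Sp(H)$ is the support of this morphism. A \emph{$\lambda$-pair} $(\pi,\psi)$ consists of an irreducible representation of $\ra$ and a unit vector such that $\pi(\varphi(H))\psi=\varphi(\lambda)\psi$ for all $\varphi$.

\begin{lemma}\label{lm:state}
A $\lambda$-pair exists if and only if $\lambda\in\Sp(H)$. Let $B=B^*\in\ra$, and let $\rho$ be the supremum of the $a$ such that $\varphi(H)B\varphi(H)\ge a\varphi(H)^2$ for some real $\varphi\in C_c(\R)$ with $\varphi(\lambda)\ne0$. Then $\rho$ is the minimum of $\braket\psi{\pi(B)\psi}$ over the $\lambda$-pairs.
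\end{lemma}
\pf If $\lambda\notin\Sp(H)$, then $\varphi(H)=0$ for some $\varphi$ with $\varphi(\lambda)\ne0$. So there is no $\lambda$-pair and $\rho=+\infty$.

Let $\lambda\in\Sp(H)$. Clearly $\rho\le\braket\psi{\pi(B)\psi}$ for each $\lambda$-pair. Put $\varphi_0(x)=\max(0,1-|x-\lambda|)$ and $T=\varphi_0(H)$, and adjoin a unit to $\ra$. Since $0\le T\le1$ and $\|T\|=1$, the states $\sigma$ with $\sigma(T)=1$ form a nonempty compact face of the state space. Let $m$ be the minimum of $\sigma(B)$ on this face. By the Krein--Milman theorem it is attained at a pure state. The GNS pair $(\pi,\psi)$ of this state satisfies $\pi(T)\psi=\psi$. It is a $\lambda$-pair, because $(\varphi-\varphi(\lambda))\varphi_0^n\to0$ uniformly.

It remains to prove $\rho\ge m$. Let $a<m$. On the compact set of states with $\sigma(B)\le a$, the number $\sigma(1-T)$ is bounded below by a positive constant. Hence $B-a+c(1-T)\ge0$ for large $c$. If $\varphi$ is supported in $|x-\lambda|\le\eps$, we get $\varphi(H)B\varphi(H)\ge(a-c\eps)\varphi(H)^2$. Thus $\rho\ge a$. \qed

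\PAR To dispense with the mass gap we enlarge $\rc$. Let $\rd$ be the $C^*$-algebra of the operators $\oplus_Xf_X(P)$ with $f_X\in C_0(X)$ and $\sup_X\|f_X\|_\infty<\infty$. The function $k\mapsto\oplus_{X\supset Z}f_X(k+P)$ is bounded and strongly continuous, so $\rd\rc(Z)\subset\rc(Z)$. Therefore
\[
\re=\rc+\rd
\]
is a $C^*$-algebra having $\rc$ as an ideal. Each element of $\rc$ is a norm limit of matrices with finitely many nonzero entries, and each single $f_X(P)$ lies in $\rc(X)$. Hence
\begin{equation}\label{eq:quot}
\re/\rc\cong\rd/\rd_0,\qquad\rd_0=\rd\cap\rc=\{\oplus f_X(P)\mid\textstyle\lim_X\|f_X\|_\infty=0\},
\end{equation}
where $\rd_0=\rd$ if $\cs$ is finite.

The representation $\pi_{Z,k}$ is irreducible, since its range contains the compact operators. It extends uniquely to $\re$, and the extension sends $\oplus f_X(P)$ to $\oplus_{X\supset Z}f_X(k+P)$. Dilations preserve $\rd$ and each $\rc(Y)$, and
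\begin{equation}\label{eq:cov}
\pi_{Z,k}(W_t^*TW_t)=W_t^*\pi_{Z,k_t}(T)W_t,\qquad T\in\re.
\end{equation}
Indeed, both sides vanish on $\rc(Y)$ if $Y\not\supset Z$. On $\rd$ and on $C_0(Z)\otimes\rc_{\cs/Z}$ the formula follows from $W_t^*PW_t=e^{t/2}P$.

\begin{lemma}\label{lm:irr}
An irreducible representation $\pi$ of $\rc$ or $\re$ which does not vanish on $\rc$ is equivalent to some $\pi_{Z,k}$. It vanishes on $K(\ch)$ if and only if $Z\ne O$.
\end{lemma}
\pf The restriction of $\pi$ to the ideal $\rc$ is irreducible and determines $\pi$, so we consider $\rc$. Choose $Z$ of least dimension with $\pi(\rc(Z))\ne0$. Let $S\in\rc(Z)$ and $T\in\rc(Y)$. If $Y\not\supset Z$, then $Y\cap Z\subsetneq Z$, so $\pi(TS)=0$. If $Y\supset Z$, then $TS\in\rc(Z)$. By linearity and continuity,
\[
\pi(T)\pi(S)=\pi\big((\rp_{\ge Z}T)S\big)\quad\text{and}\quad(\rp_{\ge Z}T)S\in\rc(Z)\qquad\text{for all }T\in\rc.
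\]
Thus $\pi(\rc(Z))$ is a nonzero ideal of $\pi(\rc)$, and so it acts irreducibly. The irreducible representations of $C_0(Z;K(\ch_{\cs/Z}))$ are the point evaluations. We may therefore assume $\pi(S)=S(k)$ for some $k$. The formula above then reads $\pi(T)S(k)=\pi_{Z,k}(T)S(k)$, which gives $\pi=\pi_{Z,k}$. The last assertion holds because $K(\ch)=\rc(O)$. \qed

\section{Dispersive Hamiltonians and the Mourre estimate}\label{s:mou}

\PAR\label{ss:pfA}\pf[ of Theorem \ref{th:A}] Apply Lemma \ref{lm:state} to $\rc/K(\ch)$. The image of $H$ in this quotient has spectrum $\Sp_{\rm ess}(H)$. By Lemma \ref{lm:irr} its $\lambda$-pairs are the channels of energy $\lambda$. This proves the first assertion.

Let $\chi\in C_c(\R)$ be real and equal to $1$ near $\lambda$, and put $\chi_1(x)=(x-z)\chi(x)$. Since $R'=-R[H,iD]R$, we have
\[
B:=\chi(H)[H,iD]\chi(H)=-\chi_1(H)R'\chi_1(H)\in\rc,\qquad\braket\psi{\pi_{Z,k}(B)\psi}=v(\gamma).
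\]
The inequalities defining $\widehat\rho_H(\lambda)$ and $\rho$ survive multiplication of $\varphi$ by a further cutoff, so in both we may assume $\varphi\chi=\varphi$. The number $\rho$ for the image of $B$ in $\rc/K(\ch)$ is therefore $\widehat\rho_H(\lambda)$. This proves \eqref{eq:A}.

For \eqref{eq:FH}, write $\pi=\pi_{Z,k}$, $S_t=\pi_{Z,k_t}(R)$ and $r=(\lambda-z)^{-1}$. Then $S_0\psi=r\psi$ and $S_0^*\psi=\bar r\psi$. By \eqref{eq:cov},
\[
\braket{W_t\psi}{(S_t-S_0)\psi}=\braket\psi{W_t^*(S_t-r)\psi}
=\braket\psi{(\pi(R_t)-r)W_t^*\psi}=\braket\psi{\pi(R_t-R)W_t^*\psi}.
\]
Divide by $t$ and let $t\to0$. \qed

\PAR\label{ss:ham} We now construct the Hamiltonians of \S\ref{ss:kin}. For $a\ge1$ let $\Lambda=(K+a)^{-1/2}\in\rd$. If $T$ is the operator \eqref{eq:el}, then $\Lambda T\Lambda$ is a continuous function of $k\in Z$ which has values of rank at most one and vanishes at infinity. So it belongs to $\rc(Z)$. Consequently $V=\Lambda I\Lambda\in\rc$ for each interaction $I$.

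Approximating $I$ by elementary interactions, which are bounded, we see that $\|V\|\to0$ as $a\to\infty$. Fix $a$ with $\|V\|<1$. Then the form sum $H$ is self-adjoint and semibounded, and
\begin{equation}\label{eq:res}
R=(H+a)^{-1}=\Lambda(1+V)^{-1}\Lambda\in(K+a)^{-1}+\rc\subset\re.
\end{equation}

For elementary $I$, form $I_Z$ by keeping the terms $1_Y\otimes|f\rangle\langle g|$ with $Y\supset Z$ and replacing $1_Y$ by $1_{Y/Z}$. Then
\[
\pi_{Z,k}(V)=(K_Z(k)+a)^{-1/2}I_Z(K_Z(k)+a)^{-1/2}.
\]
Representations are contractive. So if elementary interactions converge to $I$, the corresponding forms converge on the form domain of every $K_Z(k)$. We call the limit $I_Z$, and the last identity remains valid. Applying $\pi_{Z,k}$ to \eqref{eq:res} gives \eqref{eq:fib}.

By \eqref{eq:K} with $Z=X$, dilations preserve $\cg$, and $t\mapsto W_t^*KW_t\in L(\cg,\cg^*)$ has a locally Lipschitz derivative. The same is true of $W_t^*IW_t$ if $I$ is elementary and all the $f,g$ lie in the domain of $D^2$, for example if they are Schwartz or $C^2_c$ functions. Inversion preserves this property. So $K$, and $K+I$ for such $I$, are of class $C^{1,1}(D)$.

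\PAR\pf[ of Theorem \ref{th:B}] Repeat \S\ref{ss:pfA} in $\re/K(\ch)$. The $\lambda$-pairs which do not vanish on $\rc$ are the channels. By \eqref{eq:K} and Gronwall's inequality, the form domain $\cg_k$ of $K_Z(k_t)$ does not depend on $t$. By the bound on the second derivative, $t\mapsto H_Z(k_t)\in L(\cg_k,\cg_k^*)$ is differentiable in norm. Its derivative at $0$ is $\dot K=\oplus_{X\supset Z}\delta_Zh_X(k+P)$. Hence $\partial_tS_t|_{t=0}=-S_0\dot KS_0$, and \eqref{eq:FH} gives \eqref{eq:B}.

The remaining $\lambda$-pairs are those of $\re/\rc$. By Lemma \ref{lm:state}, the minimum over them is the number $\rho$ computed in this quotient. By \eqref{eq:res} and the dilation invariance of $\rc$, the images of $R$ and $R'$ in $\re/\rc$ do not depend on $I$. In view of \eqref{eq:quot}, $\rho$ is therefore the supremum of the $b$ such that
\[
\liminf_X\ \inf_{p\in X}\ \varphi(h_X(p))^2\big(\delta_Xh_X(p)-b\big)\ge0
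\]
for some real $\varphi\in C_c(\R)$ with $\varphi(\lambda)\ne0$. If $b<\rho_\infty(\lambda)$, this holds for all $\varphi$ supported close enough to $\lambda$. If $b>\rho_\infty(\lambda)$, it fails for every $\varphi$, because there are distinct $X_n$ and points $p_n$ with $h_{X_n}(p_n)\to\lambda$ and $\delta_{X_n}h_{X_n}(p_n)\to\rho_\infty(\lambda)$. Thus $\rho=\rho_\infty(\lambda)$. \qed

\PAR\pf[ of Theorem \ref{th:C}] (a) By \eqref{eq:B}, $v(\gamma)>0$ if $k\ne0$ and $v(\gamma)=0$ if $k=0$. Since the minimum in Theorem \ref{th:B} is attained, we get \eqref{eq:tau}. The set $\cs$ is countable and each $\ch_{\cs/Z}$ is separable, so $\tau(H)$ is countable. A countable set carries no continuous measure, so \eqref{eq:abg} gives the last claim.

(b) The function $\delta_Zh_X$ is continuous, being a locally uniform limit of difference quotients. Suppose it is negative at $k+q_0$; then $Z\ne O$. Choose $t_0>0$ and a unit vector $f\in C_c^\infty(X/Z)$ such that $\delta_Zh_X(k_t+q)<0$ for $|t|\le t_0$ and $q\in\operatorname{supp}f$. (If $X=Z$, take $f=1$.) Let $I=-c\,1_Z\otimes|f\rangle\langle f|$ with $c>0$, and put
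\[
G(t,\lambda)=c\int\frac{|f(q)|^2}{h_X(k_t+q)-\lambda}\dd q,\qquad|t|\le t_0,\quad\lambda\le-1.
\]
This function is continuous, strictly increasing in both variables, and tends to $0$ as $\lambda\to-\infty$. For large $c$ we have $G(t,-1)>1$ for all $|t|\le t_0$. So $G(t,\lambda(t))=1$ defines a continuous, strictly decreasing function $\lambda(t)$. The vector $f/(h_X(k_t+\cdot)-\lambda(t))$ is an eigenvector of $H_Z(k_t)$ with eigenvalue $\lambda(t)$, and its channel has $v<0$. Hence $\widehat\rho_H<0$ on the range of $\lambda(t)$.

(c) For $k\ne0$ the function $q\mapsto\delta_Zh_X(k+q)$ is real analytic and positive at $q=0$. Its zeros therefore form a null set. So a monotone $K$ is strictly monotone, and (a) and (b) cover all cases. \qed

\section{Form factors with prescribed self-energy}\label{s:form}

\PAR In this section $F(k,q)$ is a real function on a product neighborhood of $(0,q_0)\in\R^d\times\R^m$. We assume that at this point
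\begin{equation}\label{eq:F}
F=0,\qquad\nabla_kF=0,\qquad\nabla_k^2F>0,\qquad q\mapsto(F,\nabla_kF)(0,q)\text{ is a submersion}.
\end{equation}
All form factors will be supported where $F$ is defined. Quotients such as $\theta/F$ are taken to be $0$ where $\theta=0$.

\begin{proposition}\label{pr:rep}
Let $F$ be $C^\infty$ and let $f$ be any real $C^\infty$ function near $0\in\R^d$. Then there are a real $\theta\in C_c^\infty(\R^m)$, a neighborhood $U$ of $0$ and a constant $C$ such that
\begin{equation}\label{eq:rep}
|\theta(q)|\le C|F(k,q)|\qquad\text{and}\qquad\int\frac{\theta(q)^2}{F(k,q)}\dd q=f(k)\qquad\text{for all }k\in U.
\end{equation}
For each integer $r\ge1$ there is $M=M(r,d)$ such that, if $F$ and $f$ are only $C^M$, the same holds with $\theta\in C_c^r$.
\end{proposition}

The function $\theta$ will have two parts. The first is supported away from the zeros of $F$ and adjusts a finite Taylor polynomial. The second is supported in thin layers which accumulate at the envelope of the hypersurfaces $F(k,\cdot)=0$.

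\PAR By the \emph{jet} of a function of $k$ we mean the vector of its derivatives of order at most $d+2$ at $k=0$.

\begin{lemma}\label{lm:jet}
There are finitely many real $\theta_i\in C_c^\infty$, with disjoint supports on which $F(0,\cdot)\ne0$, such that the functions $f_i(k)=\int\theta_i^2F(k,\cdot)^{-1}\dd q$ have the following property. Every real jet $J$ is the jet of some $\sum\beta_if_i$ with $0\le\beta_i\le C|J|$.
\end{lemma}
\pf A nonzero linear functional $\ell$ on jets is a differential operator at $0$, of some exact order $n\ge0$ and with principal symbol $\sigma\ne0$. Let $q$ vary in a compact neighborhood of $q_0$. If $(F,\nabla_kF)(0,q)=(y,\xi)$ with $y\ne0$, then
\[
\ell\big(1/F(\cdot,q)\big)=(-1)^nn!\,\sigma(\xi)\,y^{-n-1}+O(|y|^{-n}).
\]
Fix a small $\xi$ with $\sigma(\xi)\ne0$. By \eqref{eq:F}, for small $y$ both $(y,\xi)$ and $(-y,-\xi)$ are attained, and the two leading terms are opposite. So $\ell$ takes both signs on the jets of the functions $1/F(\cdot,q)$.

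A proper convex cone in a finite dimensional space lies in a closed half-space. Hence these jets generate the whole jet space as a convex cone. Finitely many distinct points $q_i$ suffice, because it is enough to generate the vectors of a basis and their opposites.

A finite family generates the whole space as a cone exactly when every unit functional is negative on one of its members. By compactness of the unit sphere this is an open condition. We may therefore replace the point mass at $q_i$ by a probability density $\theta_i^2$ concentrated near $q_i$. Expanding $J$ in the basis gives the bound on the $\beta_i$. \qed

\PAR For $q$ near $q_0$, let $u(q)$ be the critical point of $F(\cdot,q)$ near $0$, and let $s(q)=F(u(q),q)$. At $q_0$ we have $\mathrm du=-(\nabla_k^2F)^{-1}\mathrm d_q\nabla_kF$ and $\mathrm ds=\mathrm d_qF$. By \eqref{eq:F}, we can complete $(u,s)$ to a system of coordinates $(u,s,x)$ centered at $q_0$. Taylor's formula gives
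\begin{equation}\label{eq:normal}
F=s+(u-k)\cdot A(k,u,s,x)(u-k),\qquad A\ge c>0,
\end{equation}
with a smooth symmetric matrix $A$.

Choose $0<\delta\le1/2$ and put $B=\{k\in\R^d\mid|k|\le2\delta\}$. We take $\delta$ so small that:
\begin{itemize}
\item \eqref{eq:normal} holds for $k\in B$ on the coordinate box $|u|,|s|,|x|\le2\delta$;
\item this box does not meet the supports of the $\theta_i$;
\item $f$ is defined near $B$, and $F\ne0$ on each $B\times\operatorname{supp}\theta_i$.
\end{itemize}
We denote the norm of $C^j(B)$ by $\|\cdot\|_j$.

Fix nonnegative smooth cutoffs as follows. The function $\chi$ is supported in the interior of $B$ and equals $1$ for $|u|\le\delta$. The function $\zeta$ is supported in $|x|<\delta$ and $\int\zeta^2=1$; it is omitted if there is no variable $x$. The function $\nu\in C_c^\infty((1,2))$ is not zero, and its $d$-th derivative $\mu=\nu^{(d)}$ satisfies $|\mu|\le1$. Finally, $w\in C_c^\infty((1,2))$ equals $1$ on $\operatorname{supp}\nu$.

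For $n\ge1$ put $\eps_n=\delta2^{-n^2}$, and for $k\in B$ define
\begin{align*}
m_n(k)&=\eps_n^{-d}\iiint w(s/\eps_n^2)^2\,\zeta(x)^2\chi(u)^2\,F^{-1}\dd u\dd s\dd x,\\
(S_n\phi)(k)&=\eps_n^{-d}\iiint\mu(s/\eps_n^2)\,\zeta(x)^2\chi(u)^2\phi(u)\,F^{-1}\dd u\dd s\dd x.
\end{align*}

\begin{lemma}\label{lm:S}
There is a smooth function $a>0$ on $B$ such that, with constants independent of $n$,
\[
\|m_n\|_j\le C_j\eps_n^{-d},\qquad\|S_n\phi\|_j\le C_j\|\phi\|_j,\qquad\|S_n\phi-a\chi^2\phi\|_j\le C_j\eps_n\|\phi\|_{j+1}.
\]
\end{lemma}
\pf Write $\eps=\eps_n$ and substitute $u=k+\eps y$, $s=\eps^2\sigma$. Then $\eps^{-d}F^{-1}\dd u\dd s=\Phi_\eps^{-1}\dd y\dd\sigma$, where
\[
\Phi_\eps=\sigma+y\cdot A(k,k+\eps y,\eps^2\sigma,x)\,y.
\]
On the domain of integration $1\le\sigma\le2$ and $\eps\jap y\le C$. There we have
\begin{equation}\label{eq:Phi}
\Phi_\eps\ge c\jap y^2,\qquad|\partial_k^\alpha\partial_\sigma^i\Phi_\eps|\le C\jap y^{2-2i},\qquad|\partial_k^\alpha\partial_\sigma^i(\Phi_\eps-\Phi_0)|\le C\eps\jap y^{3-2i}.
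\end{equation}
Indeed, each $\sigma$-derivative of $A$ produces a factor $\eps^2\le C\jap y^{-2}$, and the arguments of $A$ in $\Phi_\eps$ and $\Phi_0$ differ by $O(\eps\jap y)$. For $\Phi_0$ the first two bounds hold for all $y\in\R^d$.

In particular, the $k$-derivatives of $\Phi_\eps^{-1}$ are bounded. The variable $y$ ranges over a set of volume $O(\eps^{-d})$, which gives the estimate for $m_n$.

Let $\tilde\phi=\chi^2\phi$, extended by zero. Integrating by parts $d$ times in $\sigma$, we get
\[
(S_n\phi)(k)=\int L_\eps(k,y)\tilde\phi(k+\eps y)\dd y,\qquad L_\eps=\iint\nu(\sigma)\zeta(x)^2(-\partial_\sigma)^d\Phi_\eps^{-1}\dd\sigma\dd x.
\]
The chain rule and \eqref{eq:Phi} give
\[
|\partial_k^\alpha L_\eps|\le C\jap y^{-2d-2},\qquad|\partial_k^\alpha(L_\eps-L_0)|\le C\eps\jap y^{-2d-1}.
\]
The first of these bounds proves the second estimate of the lemma.

Since $L_0=d!\iint\nu\zeta^2\Phi_0^{-d-1}\dd\sigma\dd x>0$, the function $a(k)=\int_{\R^d}L_0(k,y)\dd y$ is smooth and positive. Moreover,
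\[
(S_n\phi-a\tilde\phi)(k)=\int(L_\eps-L_0)\,\tilde\phi(k+\eps y)\dd y+\int L_0\,\big(\tilde\phi(k+\eps y)-\tilde\phi(k)\big)\dd y.
\]
The $k$-derivatives of order at most $j$ of both integrands are bounded by $C\eps\jap y^{-2d-1}\|\phi\|_{j+1}$, which is integrable in $y$. \qed

\PAR\pf[ of Proposition \ref{pr:rep}] \emph{Step 1: a representation with signed densities.}
Put $T_ng=\chi^2g-S_n(g/a)$. By Lemma \ref{lm:S},
\begin{equation}\label{eq:T}
\|T_ng\|_j\le C_j\|g\|_j,\qquad\|T_ng\|_j\le C_j\eps_n\|g\|_{j+1}.
\end{equation}
Given a real function $g_1$ on $B$, define $g_{n+1}=T_ng_n$ and $\phi_n=g_n/a$. We claim that
\begin{equation}\label{eq:phi}
\|\phi_n\|_j\le C_{j,l}\,\eps_n^l\,\|g_1\|_{j+l+1}\qquad\text{for all }j,l\ge0,\ n\ge1.
\end{equation}
For $n\le l+1$ this follows from the first bound in \eqref{eq:T}. For larger $n$, use the second bound in the last $l+1$ steps and the first bound in the others. This gives
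\[
\|g_n\|_j\le C^n\eps_{n-1}\cdots\eps_{n-l-1}\|g_1\|_{j+l+1},
\]
with $C$ depending on $j$ and $l$. Since $\eps_{n-i}\le4^{ni}\eps_n$, the coefficient is at most $(C')^n\eps_n^{l+1}$. The sequence $(C')^n\eps_n$ is bounded, so \eqref{eq:phi} follows.

Where $\chi=1$ we have $S_n\phi_n=g_n-g_{n+1}$. Therefore
\begin{equation}\label{eq:tel}
\textstyle\sum_n(S_n\phi_n)(k)=g_1(k)\qquad\text{for }|k|\le\delta.
\end{equation}

\emph{Step 2: positivity.}
We shall add to the $n$-th layer a constant $c_n$ which dominates $\phi_n$. The $\phi_n$ must in turn compensate for these constants, so we first obtain bounds which are uniform in them.

Call a sequence $c=(c_n)$ admissible if $0\le c_n\le\eps_n^{d+1}$. By Lemma \ref{lm:S}, the functions $f-\sum c_nm_n$ with admissible $c$ form a bounded set in each $C^j(B)$. For every admissible $c$, Lemma \ref{lm:jet} provides numbers $0\le\beta_i^c\le C$ such that
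\[
g^c=f-\textstyle\sum_nc_nm_n-\sum_i\beta_i^cf_i
\]
has zero jet. The $g^c$ are again bounded in each $C^j(B)$.

For $0<\eta\le1$, apply Step 1 to $g_1^c(k)=\chi(k/\eta)g^c(k)$, and call the resulting functions $\phi_n^c$. Taylor's formula gives $|\partial^\alpha g^c(k)|\le C|k|^{d+3-|\alpha|}$ for $|\alpha|\le d+2$. Hence $\|g_1^c\|_{d+2}\le C\eta$, uniformly in $c$. By \eqref{eq:phi} with $j=0$ and $l=d+1$, we can fix $\eta$ so small that
\[
b_n:=\sup_{c\text{ admissible}}\|\phi_n^c\|_0\le\tfrac14\eps_n^{d+1}\qquad\text{for all }n.
\]
With this $\eta$ fixed, the $g_1^c$ are bounded in each $C^j(B)$. So \eqref{eq:phi} also gives $b_n=O(\eps_n^l)$ for every $l$.

Now take
\[
c_n=2b_n+\eps_n^{d+1+n}.
\]
This sequence is admissible. We keep it from now on and drop the superscript $c$. We have
\begin{equation}\label{eq:c}
c_n>0,\qquad\|\phi_n\|_0\le c_n/2,\qquad c_n=O(\eps_n^l)\ \text{ for every }l.
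\end{equation}

\emph{Step 3: square roots.}
Define
\[
\vartheta_n(u,s,x)=\eps_n^{-d/2}\,w(s/\eps_n^2)\,\zeta(x)\chi(u)\,\big(c_n+\mu(s/\eps_n^2)\phi_n(u)\big)^{1/2}.
\]
The radicand lies in $[c_n/2,3c_n/2]$. The supports of the $\vartheta_n$ lie in the disjoint layers $\eps_n^2<s<2\eps_n^2$.

Fix $r\ge1$. By \eqref{eq:phi} the norms $\|\phi_n\|_{4r^2}$ are bounded. The interpolation inequality for $C^j$ norms then gives
\[
\|\phi_n\|_r\le C\|\phi_n\|_0^{1-1/(4r)}\|\phi_n\|_{4r^2}^{1/(4r)}\le Cc_n^{1-1/(4r)}.
\]
A derivative of order at most $r$ of $(c_n+\mu(\sigma)\phi_n(u))^{1/2}$ in $(u,\sigma)$ is a finite sum of terms bounded by
\[
Cc_n^{1/2-i}\|\phi_n\|_r^i\le Cc_n^{1/4},\qquad0\le i\le r.
\]
Using \eqref{eq:c} with $l=2d+8r+4$, we get
\begin{equation}\label{eq:vt}
\|\vartheta_n\|_{C^r}\le C\eps_n^{-d/2-2r}c_n^{1/4}\le C\eps_n,\qquad|\vartheta_n|\le C\eps_n^{-d/2}c_n^{1/2}\le C\eps_n^2.
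\end{equation}

Let $\mathcal J=|\det\partial(u,s,x)/\partial q|$, and put
\[
\theta=\textstyle\sum_i\sqrt{\beta_i}\,\theta_i+\mathcal J^{1/2}\sum_n\vartheta_n.
\]
By \eqref{eq:vt}, $\theta\in C_c^r$ for every $r$. On the support of $\vartheta_n$ we have $F\ge s\ge\eps_n^2$, so $|\theta|\le C|F(k,\cdot)|$ for $k\in B$. The terms of $\theta$ have disjoint supports, and $w^2\mu=\mu$. For $|k|<\eta\delta$, relation \eqref{eq:tel} therefore gives
\[
\int\frac{\theta^2}F\dd q=\sum_i\beta_if_i+\sum_n(c_nm_n+S_n\phi_n)=\sum_i\beta_if_i+\sum_nc_nm_n+g_1=f.
\]

\emph{Step 4: finite smoothness.}
For a given $r$, the proofs of \eqref{eq:vt} and \eqref{eq:rep} use Lemma \ref{lm:S} and the norms $\|\cdot\|_j$ only for $j\le j_0:=4r^2+2d+8r+5$. That lemma, for the index $j$, uses at most $j+d+1$ derivatives of $A$. If $F$ is $C^M$, then the coordinates are $C^{M-1}$, and $A$ and $\mathcal J$ are $C^{M-2}$. Hence $M=j_0+d+4$ suffices. \qed

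\section{Hamiltonians with singular continuous spectrum}\label{s:sc}

\PAR\label{ss:pfD}\pf[ of Theorem \ref{th:D}] Take affine coordinates $k=(k^1,k')\in\R\times\R^{d-1}$ on $Z$, centered at $k_0$, where $d=\dim Z$. Write $h(k,q)$ and $h_0(k)$ for $h_X$ and $h_Z$ in these coordinates. Let $e\in C^\infty(\R)$ be the function of Lemma \ref{lm:cantor} for $a_n=3^{-n^2}$, and put
\[
E(k)=\lambda_0+e(k^1),\qquad\lambda_0=h(0,q_0).
\]
Since $e$ vanishes on $(-\infty,0]$, all its derivatives vanish at $0$. So \eqref{eq:rest} implies \eqref{eq:F} for $F=h-E$. Let $\theta$ and $U$ be given by Proposition \ref{pr:rep} for $f=h_0-E$.

The subspace $\ch(Z)\oplus\ch(X)=L^2(Z;\C\oplus\ch(X/Z))$ reduces $H=K+a^*(\theta)+a(\theta)$. On it, $H$ is the direct integral of the operators
\begin{equation}\label{eq:Hk}
H(k)=\begin{pmatrix}h_0(k)&\langle\theta|\\|\theta\rangle&h(k,\cdot)\end{pmatrix}.
\end{equation}
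For $k\in U$ put $\psi_k=(1,-\theta/F(k,\cdot))$. The second component is bounded and compactly supported, so $\psi_k$ is in the domain of $H(k)$. By \eqref{eq:rep},
\[
(H(k)-E(k))\psi_k=\Big(h_0(k)-E(k)-\int\frac{\theta^2}F\dd q,\ \theta-\theta\Big)=0.
\]

Let $\Gamma_{n_0}$ be the set defined in the Appendix. Choose $n_0$ large and $\eps>0$ small, so that $\Omega=\Gamma_{n_0}\times\{|k'|<\eps\}\subset U$. This set has positive measure. The measurable function $\Psi(k)=1_\Omega(k)\psi_k/\|\psi_k\|$ is therefore a nonzero vector, and $\varphi(H)\Psi=\varphi(E(\cdot))\Psi$ for $\varphi\in C_0(\R)$. Its normalized spectral measure is the law of
\[
\lambda_0+\textstyle\sum_{n>n_0}\xi_na_n,
\]
where the $\xi_n$ are independent fair digits in $\{0,1\}$.

Put $A_n=\sum_{m>n}a_m$. Since $a_n>A_n$, distinct digit sequences give distinct sums, so this law has no atoms. For each $n$ it is carried by at most $2^n$ intervals of length $A_n$, and $2^nA_n\to0$. Hence it is singular continuous.

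For the second operator use Proposition \ref{pr:rep} with $f=1$. Then $\theta/F(k,\cdot)$ is an eigenvector of $h(k,\cdot)-|\theta\rangle\langle\theta|$ with eigenvalue $E(k)$, and the rest of the argument is unchanged. \qed

\PAR\pf[ of Theorem \ref{th:E}] (a) By Theorem \ref{th:C} it suffices to check that $K$ is strictly monotone. If $\omega(p)=\alpha|p|^2+\beta$, then $\delta_Zh_X(k+q)=\alpha|k|^2$ with $\alpha>0$.

In general $\nabla\omega$ is odd and strictly monotone. So $p\cdot\nabla\omega(p)>0$ for $p\ne0$, which settles the case $Z=X$. For $N\le3$ there is, up to a permutation, only one other case with $Z\ne O$. It is $N=3$, $X=\cx$, $k=(\kappa,\kappa,-2\kappa)$, $q=(b,-b,0)$. Then for $\kappa\ne0$
\[
2\delta_Zh_X(k+q)=\kappa\cdot\big(\nabla\omega(b+\kappa)-\nabla\omega(b-\kappa)\big)+2\kappa\cdot\nabla\omega(2\kappa)>0.
\]

(b) Write $\omega(p)=\omega_0(|p|)$ and $g(y)=\omega_0'(y)-\omega_0''(0)y$. We have $g(0)=0$, and $g\not\equiv0$ because $\omega$ is not quadratic. So $g(y)g'(y)\ne0$ for some $y>0$. Fix $b\in\R^d$ with $|b|=y$. The eigenvalues of
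\[
G=\nabla^2\omega(b)-\nabla^2\omega(0)
\]
are $g'(y)$ and, if $d>1$, $g(y)/y$. Thus $G$ is invertible.

Let $Q=\{q\in(\R^d)^3\mid q_1+q_2+q_3=0\}$, and consider
\begin{equation}\label{eq:triple}
h(\kappa,q)=\textstyle\sum_{i=1}^3\omega(\kappa+q_i),\qquad q_0=(b,-b,0).
\end{equation}
At $(0,q_0)$ we have $\nabla_\kappa h=0$ and $\nabla_\kappa^2h>0$. The differential of $q\mapsto(h,\nabla_\kappa h)(0,q)$ at $q_0$ acts, for $\xi\in\R^d$, by
\[
(\xi,-\xi,0)\mapsto(2\nabla\omega(b)\cdot\xi,\ 0),\qquad(\xi,\xi,-2\xi)\mapsto(0,\ 2G\xi).
\]
Since $\nabla\omega(b)\ne0$, it is surjective.

Let $N\ge4$. Let $Z$ correspond to the partition $\{1,2,3\},\{4,\dots,N\}$, and $X$ to the partition obtained by splitting the first cluster into singletons. The points of $Z$ are $k=(\kappa,\kappa,\kappa,-c\kappa,\dots,-c\kappa)$ with $c=3/(N-3)$. We have $X/Z=Q$ and
\[
h_X(k+q)=h(\kappa,q)+(N-3)\,\omega(c\kappa).
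\]
So $q_0$ is a regular rest point, and Theorem \ref{th:D} applies.

(c) Let $M=M(r,d)$ and $L=4^M$. Let $e\in C^M(\R)$ be given by Lemma \ref{lm:cantor} for $a_n=(L+1)^{-n}$. Carry out the construction of \S\ref{ss:pfD} with $h$ as in \eqref{eq:triple} and $h_0(\kappa)=3\omega(\kappa)$. We obtain $\theta\in C_c^r(Q)$ such that the operator $H(\kappa)$ of \eqref{eq:Hk} has the eigenvalue $\lambda_0+e(\kappa^1)$, with eigenvector $\psi_\kappa$, for all $\kappa\in U$.

Take $N=3(L+1)$ and divide the particles into triples numbered $0,\dots,L$. This partition defines
\[
Z\cong\{(\kappa_0,\dots,\kappa_L)\mid\textstyle\sum\kappa_i=0\}.
\]
Splitting the triples with index in $J\subset\{0,\dots,L\}$ into singletons gives $X_J=Z\oplus\bigoplus_{i\in J}Q_i\in\cs$, where each $Q_i$ is a copy of $Q$. Couple $X_J$ to $X_{J\cup\{i\}}$ by $a^*(\theta)+a(\theta)$ for all $J$ and all $i\notin J$. The resulting Pauli--Fierz Hamiltonian is reduced by
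\[
\oplus_J\ch(X_J)=L^2\big(Z;\otimes_{i=0}^L(\C\oplus\ch(Q_i))\big).
\]
Its fiber there is $\sum_iH(\kappa_i)$, the $i$-th term acting in the $i$-th factor.

Use $\kappa_1,\dots,\kappa_L$ as coordinates on $Z$, and restrict each of them to $\Omega=\Gamma_{n_0}\times\{|\kappa'|<\eps\}$. Take $n_0$ so large and $\eps$ so small that all the $\kappa_i$, including $\kappa_0=-\sum_{i\ge1}\kappa_i$, lie in $U$. Since $\kappa_0^1\le0$, we have $e(\kappa_0^1)=0$. The normalized vectors $\otimes_i\psi_{\kappa_i}$ over $\Omega^L$ thus define a state whose spectral measure is the law of
\[
(L+1)\lambda_0+\textstyle\sum_{n>n_0}\eta_n(L+1)^{-n}.
\]
Here the $\eta_n$ are independent, and each is a sum of $L$ independent fair digits in $\{0,1\}$.

The series is an expansion in base $L+1$ in which every digit has a probability strictly between $0$ and $1$. So its law has no atoms, and its support is $[0,(L+1)^{-n_0}]$. By the law of large numbers, the digit $0$ almost surely has frequency $2^{-L}$. For Lebesgue almost every number this frequency is $1/(L+1)\ne2^{-L}$. The law is therefore singular continuous, and its support is an interval. \qed

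\appendix
\section{Appendix}

We recall the classical construction of a smooth function with a large critical set, in the form used above. Start from $[0,1]$. At step $n\ge1$, remove the open middle interval of length $4^{-n}$ from each of the $2^{n-1}$ remaining intervals. The set $\Gamma$ that is left has measure $1/2$.

For $x\in\Gamma$ let $\xi_n(x)$ be $0$ or $1$ according as $x$ falls in the left or the right piece at step $n$. The parts of $\Gamma$ in the intervals of a given step are translates of one another. So the $\xi_n$ are independent fair digits for the normalized Lebesgue measure on $\Gamma$. Put
\[
\Gamma_{n_0}=\{x\in\Gamma\mid\xi_1(x)=\dots=\xi_{n_0}(x)=0\}\subset[0,2^{-n_0}].
\]

\begin{lemma}\label{lm:cantor}
Let $0<a_{n+1}\le a_n/3$. There is a function $e:\R\to\R$ which vanishes on $(-\infty,0]$, equals $\sum_n\xi_na_n$ on $\Gamma$, and is $C^M$ for every $M\ge1$ such that $\sum_n4^{nM}a_n<\infty$.
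\end{lemma}
\pf Put $A_n=\sum_{m>n}a_m$ and $d_n=a_n-A_n=A_{n-1}-2A_n>0$. Let $\Theta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
\[
e(x)=\sum_nd_n\sum_y\Theta(4^n(x-y)),
\]
where $y$ runs over the left endpoints of the intervals removed at step $n$. The $n$-th term is $O(2^na_n)$. For $j\ge1$ its $j$-th derivative is $O(4^{nj}a_n)$, because the removed intervals are disjoint. This proves the regularity.

For $x\in\Gamma$, the value $e(x)$ is the total weight of the removed intervals to the left of $x$, an interval of step $n$ having weight $d_n$. Each $n$ with $\xi_n(x)=1$ contributes one interval of step $n$, together with all the intervals removed from the piece on its left. Their total weight is
\[
d_n+\sum_{m>n}2^{m-n-1}(A_{m-1}-2A_m)=d_n+A_n=a_n.
\]
Summing over these $n$ gives the formula for $e(x)$. \qed

\end{document}
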